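\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}

\title{A Short Route Past the One-Player Extension Barrier:\\
Robust Fictitious Play for Multiplayer\\ Approximate Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical polynomial-time guarantee for approximate Nash equilibria of $m$-player games is $1-1/m$. Tang, Ding, and Fang recently improved it to $1-\sigma/m$ for every fixed $\sigma<\sigma_\star\approx1.5867$ and all large $m$, using a descent-and-repair algorithm with a long analysis. We give a short, self-contained proof of their theorem, which also extends it to every $\sigma<2$. Our algorithm is fictitious play in which each round's responses come from one zero-sum game. For most players, these responses either hold down the best available payoff, or earn almost the full payoff even when one random opponent changes strategy. When each player samples a round at random, this protects the two players with the latest rounds, which explains the coefficient $2$. The number of rounds is fixed in advance, and the running time is bounded by a polynomial that does not depend on $\sigma$.
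\end{abstract}

\section{Introduction}
\label{sec:intro}

Finite games always have Nash equilibria~\cite{Nash}, but finding one is $\mathsf{PPAD}$-hard already for two players~\cite{DGP,CDT}. One therefore asks for a \emph{$\delta$-approximate Nash equilibrium}: with payoffs in $[0,1]$, a profile of mixed strategies at which every unilateral deviation gains at most $\delta$. The goal is to make $\delta$ as small as polynomial time allows.

For two players, Daskalakis, Mehta, and Papadimitriou~\cite{DMP} reached $1/2$ with supports of size two. Conitzer~\cite{Conitzer} showed that $T$ rounds of fictitious play~\cite{Brown} give $(T+1)/(2T)$, and fictitious play cannot guarantee much less than $1/2$~\cite{GSSV}. Better bounds use linear programming, either to solve auxiliary zero-sum games~\cite{BBM,CDFFJS} or to run the descent method of Tsaknakis and Spirakis~\cite{TS}. Refinements of the descent method come arbitrarily close to $1/3$~\cite{DFM} and, recently, go below $0.31$~\cite{LiLi}.

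Much less is possible with many players. Briest, Goldberg, and R\"oglin~\cite{BGR} and H\'emon, de Rougemont, and Santha~\cite{HRS} obtained $1-1/m$ by adding one player at a time, and showed that constant-size supports cannot do better. Starting this one-player extension from a better algorithm for few players changes only lower-order terms. On the hardness side, Deng, Li, Wang, and Zhang~\cite{DLWZ} proved under deterministic PPAD-ETH that no constant below $1$ is achievable for every number of players.

Tang, Ding, and Fang~\cite{TDF} were the first to improve the coefficient of $1/m$. Let $\sigma_\star\approx1.5867$ be the root of $\sigma^3-19\sigma^2+27\sigma+1$ in $(1,2)$. Their main theorem gives a polynomial-time $(1-\sigma/m)$-approximation for each fixed rational $\sigma\in(1,\sigma_\star)$, once $m$ reaches a computable threshold. Their algorithm alternates descent steps with repair steps that are reweighted according to earlier repairs. The analysis couples all the repairs on one probability space, maintains several invariants by a joint induction, and proves termination with a potential function derived from differential equations. We know of no other proof, which suggests the following question.

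\begin{quote}
\emph{Is there a short, direct argument that improves the coefficient of $1/m$ at least as far?}
\end{quote}

Theorem~\ref{thm:main} is proved by such an argument.

\subsection{Our Result}

We analyze an algorithm that we call \textbf{R}obust \textbf{F}ictitious \textbf{P}lay (\textbf{RFP}). As in~\cite{TDF}, the input is an explicit table of rational payoffs.

\begin{theorem}[Approximate Equilibria with Any Coefficient Below Two]
\label{thm:main}
Let $\sigma\in(1,2)$ be rational, and put
\[
  m_0(\sigma):=4\left\lceil\frac{18}{2-\sigma}\right\rceil^5 .
\]
Given a game with $m\ge m_0(\sigma)$ players and rational payoffs in $[0,1]$, Algorithm~\ref{alg:main} deterministically outputs a rational $(1-\sigma/m)$-approximate Nash equilibrium. Its running time is bounded by a polynomial in the bit length of the game, and this polynomial does not depend on $\sigma$.
\end{theorem}

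The case $\sigma<\sigma_\star$ is Theorem~1.1 of~\cite{TDF}, where the degree of the polynomial depends on $\sigma$. The only outside results in our proof are the minimax theorem and the polynomial-time solvability of linear programs. We have not optimized the threshold, which, like the one in~\cite{TDF}, is very large.

\subsection{Overview of Our Techniques}

A player has regret at most $1-\tau$ if she earns at least $\tau$, or if none of her actions earns more than $1-\tau$. We arrange one of these two outcomes, with $\tau\approx2/m$, for almost every player. A single correction step handles the rest.

\paragraph{Fictitious Play and the Two Latest Players.}
In fictitious play, each player responds in round $t$ to the average of the earlier rounds. Playing the final average amounts to letting every player draw a round independently and use her strategy from that round. The player with the latest draw faces exactly the distribution she responded to, and each player is the latest with probability about $1/m$. If the responses remain good when one opponent does something else, then the second-latest player does well too. This doubles the probability to about $2/m$.

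\paragraph{Robust Responses from a Zero-Sum Game.}
Such responses need not exist for every player, so we let players opt out at a small price. In an auxiliary zero-sum game, one side chooses the responses and the other chooses what a single random opponent does. At a saddle point, the players who stay in lose little in total, whatever that opponent does. For a player who opts out, the other side's strategy holds all of her actions a constant below payoff $1$. We mix this strategy into the round with a small weight. A constant is far more than $2/m$, so one opt-out in a sufficiently late round settles that player for good.

\paragraph{Relation to Earlier Arguments.}
Comparing the rounds drawn by different players is Conitzer's argument for two-player fictitious play~\cite{Conitzer}. The minimax alternative, that a player can either secure a high payoff or be held to a lower one, is used for bimatrix games in~\cite{GP,CDFFJS}. From Tang, Ding, and Fang~\cite{TDF} we take three ideas: using LP duality to find deviations with small aggregate loss against any single replacement, keeping only the terms in which at most one opponent changes, and removing small shortfalls by mixing in best responses. We prove all three in the form needed here. What we add is the opt-out and its use within fictitious play. It allows all players to move with the same weights in every round. There is then no imbalance between players to record or repair, and no measure of progress to maintain.

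\paragraph{Organization of the Paper.}
Section~\ref{sec:pre} sets up notation and proves two elementary lemmas. Section~\ref{sec:algo} states the algorithm and constructs the responses. Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} closes with an open question.

\section{Problem Setup and Preliminaries}
\label{sec:pre}

The players are $[m]=\{1,\dots,m\}$, and player $i$ has a finite nonempty action set $A_i$. The input lists a payoff in $[0,1]\cap\mathbb Q$ for every player and every pure profile, so its bit length $B$ is at least $m\prod_i|A_i|$.

A \emph{profile} is a tuple $x=(x_1,\dots,x_m)$ of mixed strategies $x_i\in\Delta(A_i)$, played independently. Actions are identified with point masses. We regard a profile as one vector with $\sum_i|A_i|$ entries, and take averages of profiles and inequalities between them entry by entry. The profile $x[i\leftarrow p]$ is $x$ with $x_i$ replaced by $p$. For a real number $v$, put $v_+=\max\{v,0\}$.

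Let $u_i(x)$ be the expected payoff of player $i$, and let $\ell_i(x):=1-u_i(x)$ be her expected \emph{loss}. Following~\cite{TDF}, her \emph{satisfaction} is one minus her regret:
\begin{equation}\label{eq:satisfaction}
  q_i(x):=1-\Bigl(\max_{a\in A_i}u_i(x[i\leftarrow a])-u_i(x)\Bigr)
  =u_i(x)+\min_{a\in A_i}\ell_i(x[i\leftarrow a]).
\end{equation}
Both terms on the right are nonnegative. Our task is to find a profile with $q_i\ge\sigma/m$ for all $i$.

We use the following standard form of the minimax theorem. Let $W$ and $Y$ be finite products of simplices, and let $\Psi:W\times Y\to\mathbb R$ be affine in each argument, with explicitly given rational coefficients. Then there is a rational \emph{saddle point} $(w,y)$, meaning that
\begin{equation}\label{eq:saddle}
  \Psi(w,z)\le\Psi(w,y)\le\Psi(w',y)
  \qquad\text{for all }w'\in W,\ z\in Y.
\end{equation}
A saddle point can be computed in polynomial time. Indeed, $\min_{w'}\Psi(w',y)$ is a sum, over the simplices of $W$, of minima of affine functions of $y$. Maximizing it is a linear program of polynomial size, and likewise for the other side (see~\cite{Schrijver} for LP duality and polynomial-time solvability).

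All our estimates on mixtures come from one inequality.

\begin{lemma}[Truncated Expansion]\label{lem:expansion}
Let $S\subseteq[m]$, and let $f(x)$ be the expectation under $x$ of a nonnegative function of the actions of the players in $S$. Let $x,y,x'$ be profiles with $x'_j\ge\alpha_jx_j+\beta_jy_j$ for all $j\in S$, where $\alpha_j>0$ and $\beta_j\ge0$. Then
\[
  f(x')\ge\Bigl(\prod_{j\in S}\alpha_j\Bigr)
  \Bigl(f(x)+\sum_{j\in S}\frac{\beta_j}{\alpha_j}\,f(x[j\leftarrow y_j])\Bigr).
\]
\end{lemma}

\begin{proof}
The function $f$ is a multilinear form in $(x_j)_{j\in S}$ with nonnegative coefficients. Hence $f(x')$ is at least the value of this form at $(\alpha_jx_j+\beta_jy_j)_{j\in S}$. Expand that value and discard the nonnegative terms that involve two or more of the $y_j$.
\end{proof}

The next lemma shows that it is enough to make the total shortfall from the target small. It is a simultaneous version of the forward correction in~\cite[Subsection~3.2]{TDF}.

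\begin{lemma}[Best-Response Correction]\label{lem:correction}
Let $x$ be a profile and let $\tau>0$. Put $e_i:=(\tau-q_i(x))_+$ and $E:=\sum_ie_i$. Let $y_i$ be a pure best response of player $i$ to $x$, and set
\begin{equation}\label{eq:correction}
  x'_i:=\frac{x_i+e_iy_i}{1+e_i}\qquad(i\in[m]).
\end{equation}
Then $q_i(x')\ge\tau(1-E)$ for every $i$.
\end{lemma}

\begin{proof}
Fix $i$ and $a\in A_i$, and put $f(z):=u_i(z)+\ell_i(z[i\leftarrow a])$. Then $f(x)\ge q_i(x)$ by~\eqref{eq:satisfaction}, and $f(x[i\leftarrow y_i])\ge1$ because $y_i$ is a best response. Apply Lemma~\ref{lem:expansion} with $S=[m]$, keeping only the term $j=i$ of the sum:
\[
  f(x')\ge\frac{q_i(x)+e_i}{\prod_j(1+e_j)}\ge\tau\exp(-E)\ge\tau(1-E).
\]
Taking the minimum over $a$ finishes the proof.
\end{proof}

\section{The RFP Algorithm}
\label{sec:algo}

Algorithm~\ref{alg:main} depends on $\sigma$ only through an integer $k$. Its parameters are
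\begin{equation}\label{eq:parameters}
  k:=\left\lceil\frac{18}{2-\sigma}\right\rceil,\qquad
  \eps:=\frac1k,\qquad T:=km,\qquad N:=k\max_i|A_i|.
\end{equation}
Here $T$ is the number of rounds, and responses are rounded to multiples of $1/N$ to keep bit lengths small. Note that $k>18$. From now on we assume $m\ge m_0(\sigma)=4k^5$.

\begin{algorithm}[ht]
\caption{\textbf{R}obust \textbf{F}ictitious \textbf{P}lay (\textbf{RFP})}
\label{alg:main}
\begin{algorithmic}[1]
\Require The integer $k$ and a rational game with $m\ge4k^5$ players.
\State Let $b^{(0)}$ be any pure profile.
\For{$t=1,\dots,T-1$}
  \State Set $x^{(t)}\gets\frac1t\bigl(b^{(0)}+\dots+b^{(t-1)}\bigr)$.
  \State Apply Lemma~\ref{lem:response} to $x^{(t)}$, obtaining a profile $b^{(t)}$ and a set $C^{(t)}$.
\EndFor
\State Set $\bar x\gets\frac1T\bigl(b^{(0)}+\dots+b^{(T-1)}\bigr)$.
\State \Return the correction~\eqref{eq:correction} of $\bar x$ with target $\tau=2/m$.
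\end{algorithmic}
\end{algorithm}

\subsection{Loss Against One Replacement}

Fix a profile $x$. For $p\in\Delta(A_i)$ and a profile $y$, define
\begin{equation}\label{eq:loss}
  L_i^x(p,y):=\frac1{m-1}\sum_{j\ne i}
  \ell_i\bigl(x[i\leftarrow p,\ j\leftarrow y_j]\bigr)\in[0,1].
\end{equation}
This is the loss of player $i$ from playing $p$ when one uniformly random opponent follows $y$ and the others follow $x$. Each summand involves a single $y_j$, so $L_i^x$ is a bilinear form in the vectors $p$ and $y$, with nonnegative coefficients. Also, $L_i^x(p,x)=\ell_i(x[i\leftarrow p])$.

\subsection{Robust Responses}

The following lemma carries out one round. We call the players in the set $C$ \emph{capped}, because~\ref{item:capped} limits what any of their actions can earn.

\begin{lemma}[Robust Response]\label{lem:response}
Given a rational profile $x$, one can compute in polynomial time a set $C\subseteq[m]$ and a profile $b$, with all entries multiples of $1/N$, such that
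\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:capped} $L_i^x(a,b)\ge\eps^2$ for every $i\in C$ and every $a\in A_i$;
\item\label{item:robust} $\sum_{i\notin C}L_i^x(b_i,z)\le3\eps m$ for every profile $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The zero-sum game.}
Give each player an extra option $\bot$, opting out, at the fixed cost $\eps$. The minimizer chooses $w_i\in\Delta(A_i\cup\{\bot\})$ for every $i$, the maximizer chooses a profile $y$, and the cost is
\[
  \Psi(w,y):=\sum_{i=1}^m\Bigl(\eps\,w_i(\bot)+\sum_{a\in A_i}w_i(a)L_i^x(a,y)\Bigr).
\]
Compute a saddle point $(w,y)$ and put $C:=\{i:w_i(\bot)>0\}$.

By~\eqref{eq:saddle}, each $w_i$ minimizes the $i$th summand against $y$. For $i\in C$, the option $\bot$ is therefore a cheapest one:
\begin{equation}\label{eq:y-caps}
  L_i^x(a,y)\ge\eps\qquad\text{for all }i\in C,\ a\in A_i.
\end{equation}
For $i\notin C$ we have $w_i\in\Delta(A_i)$. Since choosing $\bot$ for everyone costs $\eps m$, \eqref{eq:saddle} also gives
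\begin{equation}\label{eq:w-robust}
  \sum_{i\notin C}L_i^x(w_i,z)\le\Psi(w,z)\le\Psi(w,y)\le\eps m
  \qquad\text{for every profile }z.
\end{equation}

\emph{Mixing and rounding.}
For each $i$, the numbers $(1-2\eps)w_i(a)+\eps y_i(a)$, $a\in A_i$, sum to at most $1-\eps$. Round each of them up to a multiple of $1/N$, which adds at most $|A_i|/N\le\eps$ in total. Put the remaining probability on any one action, and call the result $b_i$.

Since $b\ge\eps y$ and $L_i^x$ has nonnegative coefficients, $L_i^x(a,b)\ge\eps L_i^x(a,y)$. With~\eqref{eq:y-caps}, this proves~\ref{item:capped}. For $i\notin C$ we have $b_i=(1-2\eps)w_i+2\eps p_i$ for some $p_i\in\Delta(A_i)$, so $L_i^x(b_i,z)\le L_i^x(w_i,z)+2\eps$. With~\eqref{eq:w-robust}, this proves~\ref{item:robust}.
\end{proof}

\section{Analysis of the Algorithm}
\label{sec:analysis}

We show that the total shortfall of the average $\bar x$ from the target $2/m$ is at most $9\eps$. Write $L_i^{(t)}$ for the form~\eqref{eq:loss} at $x=x^{(t)}$. Call a round $t\in\{1,\dots,T-1\}$ \emph{late} if
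\[
  (t/T)^{m-2}\ge\eps^2 .
\]
For players capped in some late round, we bound the second term of the satisfaction~\eqref{eq:satisfaction}. For the remaining players, we bound the first.

\subsection{Players Capped in a Late Round}

\begin{proposition}[Guarantee for Capped Players]\label{prop:capped}
If $i\in C^{(t)}$ for some late round $t$, then $q_i(\bar x)\ge2/m$.
\end{proposition}

\begin{proof}
Put $s=t/T$, so that $\bar x\ge s\,x^{(t)}+\frac1Tb^{(t)}$. Fix $a\in A_i$. Apply Lemma~\ref{lem:expansion} to $f(z)=\ell_i(z[i\leftarrow a])$ with $S=[m]\setminus\{i\}$, keep only the sum over $j$, and then use Lemma~\ref{lem:response}\ref{item:capped}:
\[
  \ell_i(\bar x[i\leftarrow a])
  \ge\frac{m-1}{T}\,s^{m-2}\,L_i^{(t)}(a,b^{(t)})
  \ge\frac\eps2\cdot\eps^2\cdot\eps^2
  =\frac1{2k^5}\ge\frac2m .
\]
As this holds for every $a$, the claim follows from~\eqref{eq:satisfaction}.
\end{proof}

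\subsection{The Remaining Players}

Let $R$ be the set of players who are capped in no late round. Define
\begin{equation}\label{eq:G}
  G(s):=s^{m-1}+(m-1)(1-s)s^{m-2},\qquad
  \theta:=\frac1T\sum_{t\text{ late}}G(t/T).
\end{equation}
If $m-1$ opponents draw rounds independently and uniformly from $\{0,\dots,T-1\}$, then $G(t/T)$ is the probability that at most one of them draws round $t$ or a later one.

\begin{proposition}[Guarantee for the Remaining Players]\label{prop:remaining}
The average profile satisfies
\[
  \sum_{i\in R}\bigl(\theta-u_i(\bar x)\bigr)_+\le3\eps m\theta .
\]
\end{proposition}

\begin{proof}
Fix a late round $t$ and put $s=t/T$. Then $\bar x=s\,x^{(t)}+(1-s)y^{(t)}$, where $y^{(t)}$ is the average of $b^{(t)},\dots,b^{(T-1)}$. Define the profile
\[
  z^{(t)}:=\frac{s^{m-1}x^{(t)}+(m-1)(1-s)s^{m-2}\,y^{(t)}}{G(s)} .
\]
For any player $i$, apply Lemma~\ref{lem:expansion} to $f(z)=u_i(z[i\leftarrow b_i^{(t)}])$ with $S=[m]\setminus\{i\}$. By~\eqref{eq:loss} and the linearity of $L_i^{(t)}$ in its second argument,
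\begin{align*}
  u_i\bigl(\bar x[i\leftarrow b_i^{(t)}]\bigr)
  &\ge s^{m-1}\bigl(1-L_i^{(t)}(b_i^{(t)},x^{(t)})\bigr)
   +(m-1)(1-s)s^{m-2}\bigl(1-L_i^{(t)}(b_i^{(t)},y^{(t)})\bigr)\\
  &=G(s)\bigl(1-L_i^{(t)}(b_i^{(t)},z^{(t)})\bigr).
\end{align*}
Now $u_i(\bar x)$ is the average of the nonnegative numbers $u_i(\bar x[i\leftarrow b_i^{(t)}])$ over $t=0,\dots,T-1$. Keeping only the late rounds gives
\[
  \theta-u_i(\bar x)\le\frac1T\sum_{t\text{ late}}G(t/T)\,L_i^{(t)}(b_i^{(t)},z^{(t)}).
\]
The right side is nonnegative, so it also bounds $(\theta-u_i(\bar x))_+$.

It remains to sum over $i\in R$. For each late $t$, the set $R$ is disjoint from $C^{(t)}$, and $z^{(t)}$ is the same profile for all $i$. It depends on later rounds, but Lemma~\ref{lem:response}\ref{item:robust} holds for every profile. Hence $\sum_{i\in R}L_i^{(t)}(b_i^{(t)},z^{(t)})\le3\eps m$, and the total is at most $3\eps m\theta$.
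\end{proof}

\subsection{The Approximation Constant}

The coefficient $2$ comes from $\int_0^1G=2/m$. Discretizing and dropping the early rounds change this value only slightly.

\begin{lemma}[Weight of the Late Rounds]\label{lem:theta}
We have $(2-3\eps)/m\le\theta\le2/m$.
\end{lemma}

\begin{proof}
Since $G'(s)=(m-1)(m-2)(1-s)s^{m-3}$, the function $G$ increases from $0$ to $1$ on $[0,1]$. Direct integration gives
\[
  \int_0^sG=\frac{s^{m-1}}m\bigl(2+(m-2)(1-s)\bigr),
  \qquad\text{and in particular}\qquad\int_0^1G=\frac2m .
\]
Define $s_0\in(0,1)$ by $s_0^{m-2}=\eps^2$. Then $(m-2)(1-s_0)\le-(m-2)\ln s_0=2\ln k$. As $1+\ln k\le k$,
\[
  \int_0^{s_0}G\le\frac{2\eps^2(1+\ln k)}m\le\frac{2\eps}m .
\]
Finally, $\theta$ is the left Riemann sum on $[0,1]$, with mesh $1/T=\eps/m$, of the function $G\cdot\mathbf 1_{[s_0,1]}$. This function is nondecreasing with values in $[0,1]$, so $\int_{s_0}^1G-\eps/m\le\theta\le\int_{s_0}^1G$. Both bounds follow.
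\end{proof}

\subsection{Running Time}

\begin{proposition}[Bit Complexity]\label{prop:runtime}
Algorithm~\ref{alg:main} outputs a rational profile in time $B^{O(1)}$, with an absolute constant in the exponent.
\end{proposition}

\begin{proof}
We have $k\le m\le B$, so $T\le B^2$ and $N\le B^2$. The entries of $x^{(t)}$ are multiples of $1/(tN)$, and those of $\bar x$ are multiples of $1/(TN)$. All of them thus have $O(\log B)$ bits. Every expected payoff that the algorithm needs is a sum of at most $B$ terms, each a product of one input payoff and at most $m$ such entries. It can therefore be computed exactly in polynomial time. Each of the $T-1$ saddle points is then found by linear programs of size $B^{O(1)}$. The final correction uses only polynomially many such payoffs and the formula~\eqref{eq:correction}.
\end{proof}

\subsection{Combining the Guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
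Put $e_i=(2/m-q_i(\bar x))_+$. Proposition~\ref{prop:capped} gives $e_i=0$ for $i\notin R$. For $i\in R$, the inequalities $q_i(\bar x)\ge u_i(\bar x)$ and $\theta\le2/m$ give $e_i\le(2/m-\theta)+(\theta-u_i(\bar x))_+$. By Proposition~\ref{prop:remaining} and Lemma~\ref{lem:theta},
\[
  E=\sum_ie_i\le(2-m\theta)+3\eps m\theta\le3\eps+6\eps=9\eps .
\]
By Lemma~\ref{lem:correction} and the choice of $k$ in~\eqref{eq:parameters}, the output $x'$ satisfies
\[
  q_i(x')\ge\frac2m(1-9\eps)=\frac{2-18/k}m\ge\frac\sigma m
  \qquad\text{for every }i.
\]
Thus $x'$ is a $(1-\sigma/m)$-approximate Nash equilibrium. Proposition~\ref{prop:runtime} shows that it is rational and gives the time bound.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Fictitious play with one zero-sum game per round, followed by one correction, proves the theorem of Tang, Ding, and Fang and extends it to every coefficient below $2$. Since the time bound does not depend on $k$, one may take $k=\lfloor(m/4)^{1/5}\rfloor$ and obtain regret at most $1-2/m+O(m^{-6/5})$ in polynomial time. The argument stops at $2$ because the loss against one replacement is linear in the replacing profile, while the loss against two is not. We do not know whether a coefficient above $2$ is achievable in polynomial time.

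\section*{AI Methodology}
The argument and the text were produced by an AI model, Anthropic's Claude. No step of the proof relies on a computer calculation.

\end{document}
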